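\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title{Delay Lyapunov Matrices of General Periodic Retarded Systems:\\
Existence, Uniqueness and Inertia}
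\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aleksandrova and Vel\'azquez proved that a linear periodic system with one
constant delay and continuous coefficients has a unique delay Lyapunov matrix
exactly when it has no reciprocal Floquet multipliers. We describe the set of all
delay Lyapunov matrices of an arbitrary linear periodic retarded system with
bounded delay, under no assumption on the spectrum. The delays may be multiple,
distributed or time-varying, and the coefficients need only be integrable. The set
is nonempty exactly when the weight satisfies finitely many explicit orthogonality
relations. It is then an affine space whose dimension is given by the Jordan
structure of the reciprocal multipliers. For one constant delay and bounded
coefficients, existence for every weight already excludes reciprocal multipliers;
for two delays it does not. For a positive definite weight, we prove that the block
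matrix of samples of any delay Lyapunov matrix on a fine grid has as many negative
eigenvalues as there are multipliers outside the unit circle. For bounded
coefficients this gives a finite stability criterion, whose size can be chosen
independently of the Lyapunov matrix and of the distance to the stability boundary.
\end{abstract}

\section{Introduction}
We study the Lyapunov equation for the general linear periodic system of retarded
type
\begin{equation}\label{sys}
\dot x(t)=(\cA x)(t):=\int_{[t-h,t]}A(t,\dd\sigma)\,x(\sigma)
\quad\text{for a.e. } t\ge t_0 .
\end{equation}
Here $h>0$, and $A(t,\cdot)$ is an $\R^{n\times n}$-valued Borel measure on $\R$
concentrated on $[t-h,t]$. For each Borel set $E$, the function $A(\cdot,E)$ is
Borel and $A(t+T,E+T)=A(t,E)$. The total variation of $A(t,\cdot)$ is at most
$m(t)$, where $m$ is $T$-periodic and locally integrable. These are the standard
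hypotheses of the linear theory \cite{HVL}. No relation between $h$ and the period
$T>0$ is assumed. The class contains the systems
\begin{equation}\label{sys_const}
\dot x(t)=\sum_{j=0}^{l}A_j(t)x(t-h_j),\qquad 0=h_0<h_1<\dots<h_l=h,
\end{equation}
as well as systems with distributed or periodically varying delays, including
sampled-data systems.

Floquet theory describes the stability of \eqref{sys} through the multipliers,
that is, the nonzero eigenvalues of the monodromy operator. The second Lyapunov
method looks instead for a periodic quadratic functional $v$ such that
\begin{equation}\label{deriv}
\frac{\dd}{\dd t}v(t,x_t)=-x^\star(t)W(t)x(t)
\end{equation}
along solutions. Throughout, the \emph{weight} $W$ is a real symmetric,
$T$-periodic, locally integrable matrix function. For constant coefficients, $v$
is determined by the delay Lyapunov matrix, whose theory is set out in \cite{Kh}.
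In that case stability is equivalent to the positivity of block matrices formed
from its values \cite{EM,Eg}, and finite tests are available
\cite{GEM,BGS,AB,Al}.

For periodic systems with constant delays, the delay Lyapunov matrix was
introduced by Letyagina and Zhabko \cite{LZ}. Gomez, Ochoa and Mondi\'e \cite{GOM}
derived necessary stability conditions from it. The work closest to ours is that
of Aleksandrova and Vel\'azquez \cite{AV}. For \eqref{sys_const} with $l=1$ and
continuous data, they prove that the matrix exists and is unique if and only if
the \emph{Lyapunov condition} holds: there are no multipliers $\mu_1,\mu_2$,
possibly equal, with $\mu_1\mu_2=1$. As they report, the existence part was also
obtained by Egorov by analytic continuation. In \cite{AV2} they note that their
argument extends to several constant delays. They also obtain stability criteria
there for scalar equations with $T=h$ and a delayed coefficient of constant sign.

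For general systems \eqref{sys} the Lyapunov matrix need not be continuous, so we
define it in integrated form. Let $K(t,s)$ be the fundamental matrix: it solves
\eqref{sys} in $t\ge s$, with $K(s,s)=I$ and $K(t,s)=0$ for $t<s$.

\begin{definition}\label{def}
A locally bounded Borel function $U:\R^2\to\R^{n\times n}$ is a \emph{delay
Lyapunov matrix} of \eqref{sys} associated with $W$ if, for all values of the
arguments, it has the following properties.
\begin{enumerate}
\item Dynamic property: for every interval $J=[\tau_1,\tau_2)$,
\begin{equation}\label{dyn}
U(\tau_1,s)-U(\tau_2,s)
=\int_\R A^\top(t,J)U(t,s)\,\dd t+\int_J W(t)K(t,s)\,\dd t .
\end{equation}
\item Symmetry property: $U^\top(\tau,s)=U(s,\tau)$.
\item Periodicity property: $U(\tau+T,s+T)=U(\tau,s)$.
\end{enumerate}
\end{definition}

For \eqref{sys_const} with continuous data, this is equivalent to the definition
used in \cite{LZ,AV} (Lemma~\ref{lem_consistent}). In all cases it produces a
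functional satisfying \eqref{deriv} (Remark~\ref{rem_functional}).

Our main result, Theorem~\ref{thm_main}, decides for every system \eqref{sys} and
every weight whether a delay Lyapunov matrix exists, and gives the dimension of
the set of all such matrices. The theorem of \cite{AV} is the case of dimension
zero for one constant delay. We also settle two related questions.
\begin{itemize}
\item Can uniqueness be dropped from the criterion? For one constant delay and
bounded coefficients it can: existence for every $W$ implies the Lyapunov
condition (Theorem~\ref{thm_one}). For two delays it cannot, even for a scalar
equation with smooth coefficients (Theorem~\ref{thm_two}).
\item Does the Lyapunov matrix determine stability? For $W>0$ it determines the
exact number of unstable multipliers, whether or not the Lyapunov condition holds
(Theorem~\ref{thm_inertia}). The number of values of $U$ needed is bounded in terms
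of $n,h,T$ and bounds on the coefficients and the weight alone
(Theorem~\ref{thm_uniform}). To our knowledge, this last statement is new even for
constant coefficients. There, the bounds that we know of involve the size of $U$,
which blows up at the stability boundary.
\end{itemize}

The idea of passing through a discrete Lyapunov equation for the monodromy operator
comes from \cite{AV}. There, the solution is sought in a prescribed form, and a
Fredholm argument shows that this form suffices under the Lyapunov condition. We
regard $U$ as a bilinear form on forcing terms instead. This gives an explicit
bijection between the solutions of the two problems with no spectral hypothesis.
Sections~\ref{sec_matrix} and~\ref{sec_Banach} treat the discrete equation for
matrices and in a Banach space, and Section~\ref{sec_appl} constructs the
bijection. Section~\ref{sec_exist} deals with existence and uniqueness, and
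Section~\ref{sec_stab} with stability.

\textbf{Notation.} The symbol $|\cdot|$ denotes the Euclidean norm, the induced
matrix norm, or the length of an interval; $x^\star=\bar x^\top$;
$e_1,\dots,e_n$ is the standard basis; $\sigma(\cdot)$ is the spectrum; $\one_E$
is the indicator of $E$; $\delta_s$ is the unit mass at $s$; $\Var$ is the total
variation on $[0,h]$; $x_t(\theta)=x(t+\theta)$ for $\theta\in[-h,0]$. We write
$\cM$ for the space of compactly supported $\C^n$-valued Borel measures on $\R$,
and $\|f\|$ for the total variation of $f\in\cM$. Forms are complex bilinear, not
sesquilinear.

\section{The matrix discrete Lyapunov equation}\label{sec_matrix}
We begin with classical linear algebra. For a real square matrix $M$, put
\[
\Sigma(M)=\{\mu\in\sigma(M)\setminus\{0\}:\ 1/\mu\in\sigma(M)\}.
\]
Let $\ell_1(\mu),\ell_2(\mu),\dots$ be the sizes of the Jordan blocks of the
eigenvalue $\mu$. Let $n_{\rm odd}$ be the total number of blocks of odd size
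belonging to the eigenvalues $1$ and $-1$. Define
\begin{equation}\label{dim}
d(M)=\frac12\sum_{\mu\in\Sigma(M)}\sum_{i,j}
\min\{\ell_i(\mu),\ell_j(1/\mu)\}+\frac{n_{\rm odd}}2 .
\end{equation}
Thus $d(M)=0$ exactly when $\Sigma(M)$ is empty.

\begin{lemma}\label{lem_matrix}
Let $R_0$ be real symmetric. The equation $Q-M^\top QM=R_0$ has a real symmetric
solution if and only if $\tr(R_0Z)=0$ for every real symmetric $Z$ with
$MZM^\top=Z$. In that case the real symmetric solutions form an affine space of
dimension $d(M)$.
\end{lemma}

\begin{proof}
On symmetric matrices with the trace scalar product, the adjoint of
$Q\mapsto Q-M^\top QM$ is $Z\mapsto Z-MZM^\top$. This gives the first claim.

The dimension of the kernel may be computed over $\C$, with $M$ in Jordan form.
Take two blocks $M_1,M_2$ of sizes $\ell,\ell'$ with eigenvalues $\mu,\mu'$. The
corresponding block of $Q$, again denoted by $Q$, satisfies $M_1^\top QM_2=Q$. It
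vanishes unless $\mu\mu'=1$. If $\mu\mu'=1$, write $M_1=\mu e^{L_1}$ and
$M_2=\mu'e^{L_2}$, and change bases so that $L_1,L_2$ are nilpotent Jordan blocks.
The map $\mathcal LQ=L_1^\top Q+QL_2$ is nilpotent, so the equation
$e^{\mathcal L}Q=Q$ is equivalent to $\mathcal LQ=0$. This reads
$Q_{i-1,j}+Q_{i,j-1}=0$, where entries with a zero index are zero.

Hence the entries alternate in sign along each antidiagonal, and they vanish for
$i+j\le\max\{\ell,\ell'\}$. The remaining antidiagonals have lengths
$1,\dots,\min\{\ell,\ell'\}$ and carry one free parameter each. A block can be
paired with itself only for $\mu=\pm1$. Symmetry then retains only the
$\lceil\ell/2\rceil$ antidiagonals of odd length. Summing over unordered pairs of
blocks gives \eqref{dim}.
\end{proof}

\section{The discrete Lyapunov equation in a Banach space}\label{sec_Banach}
Let $\cX$ be the complexification of a real Banach space, and let $\cU$ be a real
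bounded operator on $\cX$ with a compact power. Its nonzero spectrum consists of
eigenvalues of finite algebraic multiplicity, which can accumulate only at zero. A
form is \emph{real} if it takes real values on real vectors. Given a bounded real
symmetric form $R$, we look for bounded real symmetric forms $V$ such that
\begin{equation}\label{stein_abs}
V(\ph,\psi)-V(\cU\ph,\cU\psi)=R(\ph,\psi),\qquad \ph,\psi\in\cX .
\end{equation}

Define $\Sigma=\Sigma(\cU)$ and $d(\cU)$ as in Section~\ref{sec_matrix}. The set
$\Sigma$ is finite, because $|\mu|\,\|\cU\|\ge1$ on it. It is invariant under
conjugation and inversion. Let $\cX=\cX_\Sigma\oplus\cX'$ be the Riesz
decomposition corresponding to $\Sigma$ and $\sigma(\cU)\setminus\Sigma$. Both
summands are invariant under conjugation. Choose a real basis $\ph_1,\dots,\ph_r$
of $\cX_\Sigma$, and define the real matrix $M$ by $\cU\ph_j=\sum_iM_{ij}\ph_i$.
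Then $d(M)=d(\cU)$. The case $r=0$ is allowed.

\begin{theorem}\label{thm_Banach}
Put $R_0=[R(\ph_i,\ph_j)]$. Equation \eqref{stein_abs} is solvable if and only if
$\tr(R_0Z)=0$ for every real symmetric $Z$ with $MZM^\top=Z$. Its solutions then
form an affine space of dimension $d(\cU)$.
\end{theorem}

\begin{proof}
We use the argument of Lumer and Rosenblum \cite{LR} blockwise. The equation splits
into four equations for the restrictions of $V$ to $\cX_1\times\cX_2$, where
$\cX_1,\cX_2\in\{\cX_\Sigma,\cX'\}$. On the Banach space of bounded forms on
$\cX_1\times\cX_2$, the operators $V\mapsto V(\cU\cdot,\cdot)$ and
$V\mapsto V(\cdot,\cU\cdot)$ commute. Their spectra lie in $\sigma(\cU|_{\cX_1})$
and $\sigma(\cU|_{\cX_2})$, respectively. Hence the spectrum of their product lies
in $\sigma(\cU|_{\cX_1})\cdot\sigma(\cU|_{\cX_2})$.

By the definition of $\Sigma$, this set can contain $1$ only if
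$\cX_1=\cX_2=\cX_\Sigma$. So the other three equations are uniquely solvable.
Transposition and conjugation preserve this group of three equations. By
uniqueness, their solutions together define a real symmetric form. The fourth
equation is $Q-M^\top QM=R_0$ for $Q=[V(\ph_i,\ph_j)]$, and Lemma~\ref{lem_matrix}
applies.
\end{proof}

\section{Application of the Banach setting to system \eqref{sys}}\label{sec_appl}

\subsection{Monodromy operator and Cauchy formula}
From now on $\cX=C([-h,0],\C^n)$ with the uniform norm. Let $x(t,t_0,\ph)$ be the
solution with $x_{t_0}=\ph$, and write $x(t,\ph)$ when $t_0=0$. Gronwall's
inequality gives $\|x_t\|\le\|\ph\|\exp\int_{t_0}^tm$. The monodromy operator is
$\cU\ph=x_T(\ph)$. Since $|\dot x(t)|\le m(t)\|x_t\|$, the Arzel\`a--Ascoli theorem
shows that $\cU^k$ is compact for $kT\ge h$. The system is exponentially stable
exactly when the spectral radius of $\cU$ is less than one.

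If $\ph$ lies in a finite-dimensional invariant subspace on which $\cU$ is
invertible, we extend the solution to $\R$ by $x_{-kT}=\cU^{-k}\ph$. In particular,
$\mu\ne0$ is a multiplier exactly when there is a \emph{Floquet solution}, that is,
a nonzero solution on $\R$ with $x(t+T)=\mu x(t)$. So the multipliers are the same
as in the Hilbert state space used in \cite{AV}.

For $f\in\cM$, the Volterra equation
\[
x(t)=f((-\infty,t])+\int_{-\infty}^t(\cA x)(\xi)\,\dd\xi
\]
has a unique locally bounded Borel solution vanishing near $-\infty$, by successive
approximations and Gronwall's inequality. We denote it by $Kf$. It is
right-continuous and locally of bounded variation. If $f$ is supported in
$[t_0,\infty)$, then $Kf$ vanishes before $t_0$, and
$|(Kf)(t)|\le\|f\|\exp\int_{t_0}^tm$ for $t\ge t_0$. The equation recovers $f$ from
$x$, so $f\mapsto Kf$ is injective. The columns of the fundamental matrix are the
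functions $K(\delta_se_j)$. The successive approximations show that $K(t,s)$ is
jointly Borel. By Fubini's theorem and uniqueness, $(Kf)(t)=\int K(t,s)f(\dd s)$.

Call $u:\R\to\C^n$ a \emph{test function} if it is right-continuous, compactly
supported and of bounded variation. For such $u$ put
\[
\cD u=\dd u-(\cA u)\,\dd t\in\cM,\qquad\text{so that}\qquad K\cD u=u .
\]
For $J=[\tau_1,\tau_2)$ and $c\in\C^n$ we have
\begin{equation}\label{Dstep}
\cD(\one_Jc)=\delta_{\tau_1}c-\delta_{\tau_2}c-A(t,J)c\,\dd t .
\end{equation}
Applying $K$ gives the adjoint equation
\begin{equation}\label{Kadj}
K(t,\tau_1)-K(t,\tau_2)=\int_\R K(t,\xi)A(\xi,J)\,\dd\xi+\one_J(t)I .
\end{equation}

As in the theory of structural operators \cite{DM}, an initial function can be
replaced by a forcing term. Put
\[
f_{t_0,\ph}=\delta_{t_0}\ph(0)+g_{t_0,\ph}(t)\,\dd t,\qquad
g_{t_0,\ph}(t)=\one_{[t_0,t_0+h]}(t)
\int_{[t_0-h,t_0)}A(t,\dd\sigma)\ph(\sigma-t_0).
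\]
Then $|g_{t_0,\ph}(t)|\le m(t)\|\ph\|$. Splitting the integral in \eqref{sys} at
$\sigma=t_0$ gives the Cauchy formula
\begin{equation}\label{cauchy}
Kf_{t_0,\ph}=\one_{[t_0,\infty)}\,x(\cdot,t_0,\ph).
\end{equation}
We abbreviate $f_\ph=f_{0,\ph}$ and $g_\ph=g_{0,\ph}$.

\subsection{The delay Lyapunov matrix as a bilinear form}
For a locally bounded Borel kernel $U$, put
\[
U[f,g]=\iint f(\dd\tau)^\top U(\tau,s)\,g(\dd s),\qquad f,g\in\cM .
\]

\begin{lemma}\label{lem_weak}
Property \eqref{dyn} is equivalent to the identity
\begin{equation}\label{weak}
U[\cD u,g]=\int_\R u^\top W\,Kg\,\dd t
\end{equation}
for all test functions $u$ and all $g\in\cM$.
\end{lemma}

\begin{proof}
By \eqref{Dstep}, property \eqref{dyn} is the case $u=\one_Je_i$, $g=\delta_se_j$.
Integration in $s$ extends it to all $g$. If $u$ is supported to the left of a
point $\beta$, then $u(t)=\int_{\tau<\beta}\one_{[\tau,\beta)}(t)\,\dd u(\tau)$ and
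$\int\dd u=0$. Integrating the identity for $J=[\tau,\beta)$ against $\dd u(\tau)$
and using Fubini's theorem gives \eqref{weak}.
\end{proof}

For $f\in\cM$ and $c\in\R$, put $f^c=f-\cD(\one_{(-\infty,c)}Kf)$. This is the
unique element of $\cM$ with $Kf^c=\one_{[c,\infty)}Kf$.

\begin{lemma}\label{lem_split}
Every delay Lyapunov matrix satisfies
\begin{equation}\label{split}
U[f,g]=\int_{-\infty}^c(Kf)^\top W\,Kg\,\dd t+U[f^c,g^c].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{weak}, $U[f-f^c,g]$ equals the integral in \eqref{split}. By symmetry and
\eqref{weak},
$U[f^c,g-g^c]=\int_{-\infty}^c(Kg)^\top W\,Kf^c\,\dd t=0$.
\end{proof}

\begin{remark}\label{rem_functional}
Let $x=x(\cdot,t_0,\ph)$. By \eqref{cauchy}, $(f_{t_0,\ph})^t=f_{t,x_t}$ for
$t\ge t_0$. So \eqref{split} shows that the periodic functional
$v(t,\ph)=U[f_{t,\bar\ph},f_{t,\ph}]$ satisfies \eqref{deriv} almost everywhere.
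For one constant delay this is the functional of \cite{LZ,AV}.
\end{remark}

\subsection{Correspondence with the discrete Lyapunov equation}
Consider the following instance of \eqref{stein_abs}:
\begin{equation}\label{stein}
V(\ph,\psi)-V(\cU\ph,\cU\psi)=\int_0^Tx^\top(t,\ph)W(t)x(t,\psi)\,\dd t .
\end{equation}
Iterating it gives
\begin{equation}\label{stein_k}
V(\ph,\psi)=\int_0^{kT}x^\top(t,\ph)W(t)x(t,\psi)\,\dd t
+V(\cU^k\ph,\cU^k\psi),\qquad k\ge1 .
\end{equation}

\begin{theorem}\label{thm_bij}
The formula $V(\ph,\psi)=U[f_\ph,f_\psi]$ defines an affine bijection from the
delay Lyapunov matrices associated with $W$ onto the bounded real symmetric
solutions of \eqref{stein}. The inverse is given by
\begin{equation}\label{repr}
U[f,g]=\int_{-\infty}^{kT}(Kf)^\top W\,Kg\,\dd t
+V\bigl((Kf)_{kT},(Kg)_{kT}\bigr),
\end{equation}
where $k$ is any integer such that $f$ and $g$ are supported in
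$(-\infty,kT-h]$.
\end{theorem}

\begin{proof}
For such $k$, the function $Kf$ is continuous on $[kT-h,\infty)$ and solves
\eqref{sys} for $t\ge kT$. Hence $(Kf)_{kT}\in\cX$ and
$(Kf)_{(k+1)T}=\cU(Kf)_{kT}$.

\emph{From $U$ to $V$.} The form $V$ is bounded, real and symmetric. By
periodicity, $U[f_{kT,\ph},f_{kT,\psi}]=V(\ph,\psi)$ for all $k$. Formula
\eqref{cauchy} gives $(f_\ph)^c=f_{T,\cU\ph}$ for $c=T$, so \eqref{split} yields
\eqref{stein}. It also gives $f^c=f_{kT,(Kf)_{kT}}$ for $c=kT$, so \eqref{split}
yields \eqref{repr}. Taking $f=\delta_\tau e_i$ and $g=\delta_se_j$ shows that $V$
determines $U$.

\emph{From $V$ to $U$.} Let $V$ solve \eqref{stein}, and denote the right-hand side
of \eqref{repr} by $\mathcal B(f,g)$. By \eqref{stein}, it does not depend on $k$.
It is bilinear, symmetric, and invariant under a simultaneous shift of $f$ and $g$
by $T$. Therefore $U_{ij}(\tau,s)=\mathcal B(\delta_\tau e_i,\delta_se_j)$ defines
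a real kernel with the symmetry and periodicity properties.

The map $s\mapsto(K\delta_se_j)_{kT}$ from $(-\infty,kT-h]$ to $\cX$ is locally
bounded. It is Borel, because point evaluations generate the Borel
$\sigma$-algebra of the separable space $\cX$. Thus $U$ is Borel and locally
bounded, and
\[
(Kf)_{kT}=\sum_j\int(K\delta_se_j)_{kT}\,f_j(\dd s)
\]
as a Bochner integral. Since $V$ is bounded, $U[f,g]=\mathcal B(f,g)$ for all
$f,g\in\cM$.

If $f=\cD u$, then $Kf=u$ and $u_{kT}=0$ for large $k$. This gives \eqref{weak}, so
$U$ is a delay Lyapunov matrix. Finally, \eqref{cauchy} and \eqref{stein_k} give
$U[f_\ph,f_\psi]=V(\ph,\psi)$.
\end{proof}

\subsection{Consistency with the definition for constant delays}
For system \eqref{sys_const}, put
$F(\tau,s)=\sum_jA_j^\top(\tau+h_j)U(\tau+h_j,s)$. The definition in \cite{LZ,AV}
asks for a continuous $U$ with the symmetry and periodicity properties such that
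\begin{align}
\partial_\tau U(\tau,s)&=-F(\tau,s),\qquad \tau<s,\label{pde}\\
\frac{\dd}{\dd\tau}U(\tau,\tau)&=-F(\tau,\tau)-F^\top(\tau,\tau)-W(\tau).
\label{ode}
\end{align}

\begin{lemma}\label{lem_consistent}
If the $A_j$ and $W$ are continuous, this definition is equivalent to
Definition~\ref{def}.
\end{lemma}

\begin{proof}
For $J=[\tau_1,\tau_2)$ put
$H_J(s)=U(\tau_1,s)-U(\tau_2,s)-\int_JF(t,s)\,\dd t$. Property \eqref{dyn} reads
$H_J(s)=\int_JW(t)K(t,s)\,\dd t$. For continuous symmetric $U$, equation
\eqref{pde} means that $H_J(s)=0$ whenever $s\ge\tau_2$. In that case
\[
H_J(\tau_1)=H_J(\tau_1)+H_J^\top(\tau_2)
=U(\tau_1,\tau_1)-U(\tau_2,\tau_2)
-\int_J\bigl(F(t,\tau_1)+F^\top(t,\tau_2)\bigr)\dd t .
\]
So, given \eqref{pde}, equation \eqref{ode} is equivalent to
\begin{equation}\label{local}
H_J(\tau_1)=\int_JW\,\dd t+o(|J|)
\quad\text{as }|J|\to0,\text{ locally uniformly.}
\end{equation}

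Let $U$ satisfy Definition~\ref{def}. By \eqref{dyn} and symmetry, it is locally
Lipschitz. Equations \eqref{pde} and \eqref{local} follow from \eqref{dyn}, since
$K(t,s)=0$ for $t<s$ and $K(t,s)=I+O(t-s)$ as $t\downarrow s$.

Conversely, assume \eqref{pde} and \eqref{ode}. For $J'=[s_1,s_2)$, let
$\Xi(J,J')$ be the matrix with entries $U[\cD(\one_Je_i),\cD(\one_{J'}e_j)]$, that
is,
\[
\Xi(J,J')=H_J(s_1)-H_J(s_2)-\int_\R H_J(\xi)A(\xi,J')\,\dd\xi .
\]
It is additive in each interval, and $\Xi(J',J)=\Xi^\top(J,J')$. It vanishes if
$\tau_2\le s_1$, because $A(\xi,J')=0$ for $\xi<s_1$. Hence it vanishes for
disjoint intervals, and $\Xi(J,J)$ is additive in $J$. By \eqref{local} and the
continuity of $U$,
\[
\Xi(J,J)=H_J(\tau_1)-\int_JH_J(\xi)A(\xi,J)\,\dd\xi=\int_JW\,\dd t+o(|J|).
\]
Subdividing the intervals, we obtain $\Xi(J,J')=\int_{J\cap J'}W\,\dd t$.

Now put $\Delta(s)=H_J(s)-\int_JW(t)K(t,s)\,\dd t$. The last identity and
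\eqref{Kadj} give $\Delta(s_1)-\Delta(s_2)=\int\Delta(\xi)A(\xi,J')\,\dd\xi$. Since
$\Delta=0$ on $[\tau_2,\infty)$, we get
$|\Delta(s)|\le\int_s^{\tau_2}m|\Delta|\,\dd\xi$ for $s<\tau_2$. Gronwall's
inequality gives $\Delta\equiv0$, which is \eqref{dyn}.
\end{proof}

\section{Existence and uniqueness of delay Lyapunov matrices}\label{sec_exist}
Take $\Sigma$, $\ph_1,\dots,\ph_r$ and $M$ as in Section~\ref{sec_Banach}, with
$\cU$ the monodromy operator. The Lyapunov condition says that $\Sigma$ is empty.
Let $Y(t)$ be the real $n\times r$ matrix with columns $x(t,\ph_j)$, so that
$Y(t+T)=Y(t)M$. We can now state the main result.

\begin{theorem}\label{thm_main}
For every system \eqref{sys} and every weight $W$, the following holds.
\begin{enumerate}
\item[(i)] A delay Lyapunov matrix associated with $W$ exists if and only if
\begin{equation}\label{orth}
\int_0^T\tr\bigl(W(t)Y(t)ZY^\top(t)\bigr)\dd t=0
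\end{equation}
for every real symmetric $r\times r$ matrix $Z$ with $MZM^\top=Z$.
\item[(ii)] If one exists, the delay Lyapunov matrices associated with $W$ form an
affine space of dimension $d(\cU)$, given by \eqref{dim}.
\item[(iii)] There is exactly one delay Lyapunov matrix associated with $W$ if and
only if the Lyapunov condition holds.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm_bij}, it suffices to describe the solutions of \eqref{stein}.
Theorem~\ref{thm_Banach} does so, with $R_0=\int_0^TY^\top WY\,\dd t$. This proves
(i) and (ii). If $\Sigma$ is empty, then \eqref{orth} is void and $d(\cU)=0$.
Otherwise $d(\cU)>0$, so the solution set is empty or infinite.
\end{proof}

Suppose now that the Lyapunov condition fails. For constant coefficients, some
weight then admits no Lyapunov matrix \cite[Chapter~2]{Kh}. In the periodic case,
Floquet solutions can vanish on intervals, and the relations \eqref{orth} might
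all be trivial. Whether this can happen depends on the number of delays.

\subsection{The case of one delay}
In this subsection the system is
\begin{equation}\label{sys_one}
\dot x(t)=A_0(t)x(t)+A_1(t)x(t-h),
\end{equation}
with bounded measurable $T$-periodic coefficients.

\begin{lemma}\label{lem_overlap}
For any two Floquet solutions $x,y$ of \eqref{sys_one}, there is a $t$ with
$x(t)\ne0$ and $y(t)\ne0$.
\end{lemma}

\begin{proof}
Write $x=e^{\lambda t}p$ and $y=e^{\lambda't}q$ with $p,q$ nonzero and
$T$-periodic. For some constant $C$,
\[
|\dot p(t)|\le C\bigl(|p(t)|+|p(t-h)|\bigr)\quad\text{a.e.},
\]
and likewise for $q$. In particular, both functions are Lipschitz. We use two
facts, each valid for $q$ as well.
\begin{enumerate}
\item[(a)] \emph{The function $p$ does not vanish on a whole progression
$t_0+h\Z$.} Otherwise $P(t)=\sup_j|p(t_0+jh+t)|$ satisfies
$P(t)\le2C\int_0^tP$ for $t\ge0$, and so $p\equiv0$.
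\item[(b)] \emph{If $p$ vanishes at exactly one endpoint of an interval, then
$p(t-h)\ne0$ at some interior point $t$.} Otherwise $|\dot p|\le C|p|$ on the
interval, which contradicts Gronwall's inequality.
\end{enumerate}

Suppose that $|p(t)|\,|q(t)|\equiv0$. Call $(\alpha,\beta)$ \emph{admissible} if
$\alpha<\beta$, $p(\alpha)\ne0$ and $q(\beta)\ne0$. By periodicity there is an
admissible pair $(\alpha_0,\beta_0)$.

Let $(\alpha,\beta)$ be admissible and let $\eps>0$. Since $p(\beta)=0$, there is a
first zero $\gamma\in(\alpha,\beta]$ of $p$. Then $q=0$ on $[\alpha,\gamma)$. Hence
$q(\gamma)=0$ and $\gamma<\beta$. By (b), there are points
\[
\alpha'\in(\max\{\alpha,\gamma-\eps\},\gamma),\qquad\beta'\in(\gamma,\beta)
\]
with $p(\alpha'-h)\ne0$ and $q(\beta'-h)\ne0$. Thus $(\alpha'-h,\beta'-h)$ is
admissible.

Iterating this step gives sequences such that $(\alpha_k-kh,\beta_k-kh)$ is
admissible and
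\[
\alpha_k<\alpha_{k+1}<\gamma_k<\beta_{k+1}<\beta_k,\qquad
\gamma_k-\alpha_{k+1}<2^{-k},\qquad p(\gamma_k-kh)=0 .
\]
The sequence $\alpha_k$ increases to a finite limit $\gamma_*$, and
$\gamma_k\to\gamma_*$. By uniform continuity, $p(\gamma_*-kh)\to0$. Choose
$k_i\to\infty$ such that $\gamma_*-k_ih$ converges modulo $T$ to some $t_0$. For
every $j\in\Z$,
\[
p(t_0+jh)=\lim_{i\to\infty}p\bigl(\gamma_*-(k_i-j)h\bigr)=0 .
\]
This contradicts (a).
\end{proof}

\begin{theorem}\label{thm_one}
System \eqref{sys_one} has at least one delay Lyapunov matrix for every continuous
positive definite weight if and only if the Lyapunov condition holds.
\end{theorem}

\begin{proof}
\emph{Sufficiency} is part of Theorem~\ref{thm_main}.

\emph{Necessity.} Suppose that $x,y$ are Floquet solutions with multipliers $\mu$
and $1/\mu$. For $\ph=x_0$ and $\psi=y_0$, the left-hand side of \eqref{stein} is
zero. By Theorem~\ref{thm_bij}, $\int_0^Tx^\top Wy\,\dd t=0$ for all continuous
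positive definite weights. By linearity this holds for all continuous weights. The
matrix $xy^\top+yx^\top$ is continuous, symmetric and $T$-periodic. Taking its real
and imaginary parts as weights shows that it vanishes identically.

Thus, for each $t$, the product of the linear forms $c\mapsto c^\top x(t)$ and
$c\mapsto c^\top y(t)$ is zero. Hence $x(t)=0$ or $y(t)=0$, contrary to
Lemma~\ref{lem_overlap}.
\end{proof}

\subsection{The case of two delays}

\begin{theorem}\label{thm_two}
There is a scalar equation $\dot x(t)=a_1(t)x(t-1)+a_2(t)x(t-5)$, with $C^\infty$
coefficients of period $T=6$, that violates the Lyapunov condition and has a
one-parameter family of delay Lyapunov matrices for every weight.
\end{theorem}

\begin{proof}
Take $\eta\in C^\infty(\R)$ real, supported in $[0,1]$, with $\int\eta=1$. Let
$c_k=2$ for even $k$ and $c_k=1/2$ for odd $k$, and put
\[
a_1(t)=-\sum_{k\in\Z}\eta(t-3k-2),\qquad a_2(t)=\sum_{k\in\Z}c_k\eta(t-3k).
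\]
The function $u(t)=\int_{-\infty}^t(\eta(s)-\eta(s-2))\,\dd s$ vanishes outside
$(0,3)$ and equals $1$ on $[1,2]$.

Consider a solution starting at $t_0=0$, and let $k\ge0$. On $[3k+1,3k+2]$ both
coefficients vanish, so $x$ equals a constant $p_k$. On $[3k+2,3k+3]$ we have
$\dot x=-\eta(t-3k-2)p_k$, so $x(3k+3)=0$. For $k\ge2$, on $[3k,3k+1]$ we have
$\dot x=c_k\eta(t-3k)p_{k-2}$. Therefore, for $k\ge2$,
\[
p_k=c_kp_{k-2},\qquad x(t)=p_ku(t-3k)\quad\text{on }[3k,3k+3].
\]
So for $t\ge6$ every solution is a linear combination of
\[
x^+(t)=\sum_{j\in\Z}2^ju(t-6j),\qquad x^-(t)=\sum_{j\in\Z}2^{-j}u(t-6j-3).
\]
The same computation shows that $x^+$ and $x^-$ are Floquet solutions. The range of
$\cU^2$ is thus spanned by $x_0^+$ and $x_0^-$. Hence the multipliers are $2$ and
$1/2$, both simple.

We may take $M=\operatorname{diag}(2,1/2)$ and $Y=(x^+,x^-)$. If $MZM^\top=Z$, then
$Z$ has zero diagonal, so $YZY^\top=2Z_{12}x^+x^-\equiv0$. Thus \eqref{orth} holds
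for every $W$, and \eqref{dim} gives $d(\cU)=1$.
\end{proof}

\section{Stability in terms of the delay Lyapunov matrix}\label{sec_stab}
In this section $W(t)$ is positive definite for almost every $t$. Let $\kappa$ be
the number of multipliers with $|\mu|>1$, counted with algebraic multiplicity. Let
$U$ be \emph{any} delay Lyapunov matrix associated with $W$, and let $V$ be the
corresponding solution of \eqref{stein}. The Lyapunov condition is not assumed. Put
\[
\cK_N=\bigl[U(\tau_i,\tau_j)\bigr]_{i,j=0}^N,\qquad\tau_j=\frac{jh}N,\qquad
\nu=\sup_{s\in[0,h]}\Var U(\cdot,s).
\]
The number $\nu$ is finite. Indeed, summing \eqref{dyn} over a partition of $[0,h]$
gives
\[
\Var U(\cdot,s)\le\int_0^{2h}m(t)|U(t,s)|\,\dd t+\int_0^h|W(t)K(t,s)|\,\dd t .
\]

\subsection{The number of unstable multipliers}
The sign properties in the next lemma follow the classical pattern of inertia
theorems; see \cite{OS,DK}, and \cite{An} for related functionals for delay
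equations.

\begin{lemma}\label{lem_sign}
No multiplier lies on the unit circle. Let $\cX=\cX_s\oplus\cX_u$ be the Riesz
decomposition for the spectrum inside and outside this circle. For real $\ph$ and
$x=x(\cdot,\ph)$,
\begin{equation}\label{signs}
V(\ph,\ph)=\int_0^\infty x^\top Wx\,\dd t\quad(\ph\in\cX_s),\qquad
V(\ph,\ph)=-\int_{-\infty}^0x^\top Wx\,\dd t\quad(\ph\in\cX_u).
\end{equation}
If $m\le a$ and $W\ge wI$ with constants $a,w>0$, then
\begin{equation}\label{coercive}
V(\ph,\ph)\le-\frac w{3a}\|\ph\|^2\quad\text{for all real }\ph\in\cX_u .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cU\ph=\mu\ph$ with $|\mu|=1$. Equation \eqref{stein} for the pair
$(\bar\ph,\ph)$ gives $\int_0^Tx^\star Wx\,\dd t=0$. Since $x(t+T)=\mu x(t)$, it
follows that $\ph=0$. Formulas \eqref{signs} follow from \eqref{stein_k}, applied
to $\ph$ and to $\cU^{-k}\ph$ respectively, as $k\to\infty$.

For $\ph\in\cX_u$ we have $x(t)\to0$ as $t\to-\infty$. So $|x|$ attains its maximum
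$S\ge\|\ph\|$ over $(-\infty,0]$ at some $t_*$, and $|\dot x|\le aS$ on this
half-line. Hence $|x(t_*-\xi)|\ge S(1-a\xi)$ for $0\le\xi\le1/a$, and
$\int_{-\infty}^0|x|^2\,\dd t\ge S^2/(3a)$.
\end{proof}

We pass from $V$ to $\cK_N$ by replacing $f_\ph$ with impulses at the grid points.
This adapts the use of combinations of shifted fundamental matrices in
\cite{EM,Eg,GEM}. Define
\[
f_\ph^N=\delta_0\ph(0)+\sum_{j=1}^N\delta_{\tau_j}
\int_{\tau_{j-1}}^{\tau_j}g_\ph(t)\,\dd t,\qquad
\eps_N=\max_j\int_{\tau_{j-1}}^{\tau_j}m(t)\,\dd t .
\]
Then $\eps_N\to0$, and both $\|f_\ph\|$ and $\|f^N_\ph\|$ are at most
$(1+\int_0^hm)\|\ph\|$. For any matrix function $\Psi$ of bounded variation on
$[0,h]$,
\begin{equation}\label{quad}
\Bigl|\int\Psi\,\dd(f_\ph^N-f_\ph)\Bigr|
=\Bigl|\sum_j\int_{\tau_{j-1}}^{\tau_j}
\bigl(\Psi(\tau_j)-\Psi(t)\bigr)g_\ph(t)\,\dd t\Bigr|
\le\eps_N\|\ph\|\Var\Psi .
\end{equation}

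\begin{theorem}\label{thm_inertia}
For any real $t_0,\dots,t_N$, the matrix $[U(t_i,t_j)]$ has at most $\kappa$
negative eigenvalues. The matrix $\cK_N$ has exactly $\kappa$ negative eigenvalues
for all sufficiently large $N$. If $m\le a$ and $W\ge wI$ with $a,w>0$, this holds
whenever
\begin{equation}\label{Nexplicit}
N>\frac{6a^2h(1+ah)\,\nu}{w}.
\end{equation}
\end{theorem}

\begin{proof}
The quadratic form of $[U(t_i,t_j)]$ is $U[f,f]$, where $f=\sum_j\delta_{t_j}c_j$
with $c_j\in\R^n$. Fix $k$ as in \eqref{repr}. The condition $(Kf)_{kT}\in\cX_s$
defines a subspace of codimension at most $\kappa$. On it $U[f,f]\ge0$, by
\eqref{repr} and \eqref{signs}. This proves the upper bound.

By symmetry and \eqref{quad},
\[
\bigl|U[f_\ph^N,f_\ph^N]-V(\ph,\ph)\bigr|
=\bigl|U[f_\ph^N-f_\ph,f_\ph^N+f_\ph]\bigr|
\le2\eps_N\nu\Bigl(1+\int_0^hm\Bigr)\|\ph\|^2 .
\]
By \eqref{signs}, $V$ is negative definite on the real part of $\cX_u$, which has
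dimension $\kappa$. For large $N$, the same is therefore true of
$\ph\mapsto U[f_\ph^N,f_\ph^N]$. This is the quadratic form of $\cK_N$ composed
with a linear map, so $\cK_N$ has at least $\kappa$ negative eigenvalues. The bound
\eqref{Nexplicit} follows from \eqref{coercive} and $\eps_N\le ah/N$.
\end{proof}

\subsection{A bound independent of the Lyapunov matrix}
The bound \eqref{Nexplicit} deteriorates when $U$ is large, as it is near the
stability boundary. However, $V$ can be large only on pairs of modes that do not
decay rapidly. We choose the impulses so that these modes are reproduced exactly.
For this we need a resolvent bound that is uniform over all systems.

Assume $m\le a$. Let $k$ be the least integer with $kT\ge2h$, and put
\[
T_1=kT,\qquad B=\cU^k,\qquad b=e^{aT_1}\ge\|B\| .
\]
The letter $C$ will denote constants that depend only on $n,h,T,a$.

\begin{lemma}\label{lem_resolvent}
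There is $\rho\in[\frac1{4b},\frac1{2b}]$ such that the circle $|z|=\rho$ avoids
$\sigma(B)$ and $\|(z-B)^{-1}\|\le C$ on it.
\end{lemma}

\begin{proof}
The operator $B$ maps the unit ball into functions bounded by $b$ with Lipschitz
constant $ab$. Divide $[-h,0]$ into $\lceil16ahb^2\rceil$ equal parts, and let
$\cX_0$ be the corresponding space of continuous piecewise linear functions. Let
$B_0$ be $B$ followed by interpolation into $\cX_0$, and put $E=B-B_0$. Then
$\|B_0\|\le b$ and $\|E\|\le1/(16b)$. For $|z|>1/(8b)$ we have
$\|(z-E)^{-1}\|\le16b$ and
\[
z-B=(I-G(z))(z-E),\qquad G(z)=B_0(z-E)^{-1}:\cX\to\cX_0 .
\]
As a function of $\omega=1/(8bz)$, the determinant
$D(\omega)=\det\bigl((I-G(z))|_{\cX_0}\bigr)$ is holomorphic in the unit disc. It
satisfies $D(0)=1$ and $|D|\le\Lambda:=(1+16b^2)^{\dim\cX_0}$.

We apply a standard minimum modulus argument. Let $\omega_1,\dots,\omega_q$ be the
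zeros of $D$ in $|\omega|<3/4$, with multiplicity, and write
\[
D(\omega)=D_1(\omega)\prod_{j=1}^q\frac{\omega-\omega_j}{1-\bar\omega_j\omega}.
\]
Then $|D_1|\le\Lambda$ by the maximum principle, and $|D_1(0)|\ge(4/3)^q$. Since
$(4/3)^{10}>16$, we get $16^q\le\Lambda^{10}$. Harnack's inequality for
$\log(\Lambda/|D_1|)$ in $|\omega|<3/4$ gives $|D_1|\ge\Lambda^{-4}$ for
$|\omega|\le1/2$. The $j$th factor in the product has modulus at least
$\bigl||\omega|-|\omega_j|\bigr|$. By Chebyshev's bound for monic polynomials,
there is $\xi\in[1/4,1/2]$ with $\prod_j\bigl|\xi-|\omega_j|\bigr|\ge16^{-q}$.
Therefore $|D|\ge\Lambda^{-14}$ on $|\omega|=\xi$.

Take $\rho=1/(8b\xi)$. On $|z|=\rho$, Cramer's rule in the fixed space $\cX_0$
bounds the inverse of $(I-G)|_{\cX_0}$ by $C$. The lemma follows, because
$(I-G)^{-1}=I+\bigl((I-G)|_{\cX_0}\bigr)^{-1}G$.
\end{proof}

\begin{theorem}\label{thm_uniform}
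There is a constant $C_0=C_0(n,h,T,a)$ with the following property. Let
\eqref{sys} be any system with $m\le a$, let $wI\le W\le w'I$ with $w>0$, and let
$U$ be any delay Lyapunov matrix associated with $W$. Then $\cK_N$ has exactly
$\kappa$ negative eigenvalues for every $N\ge C_0w'/w$.
\end{theorem}

\begin{proof}
\emph{Step 1: splitting off the rapidly decaying modes.} Take $\rho$ from
Lemma~\ref{lem_resolvent}. Let $\Pi$ be the Riesz projection of $B$ for the
spectrum in $|z|>\rho$. It is real, $B$ is invertible on its range, and this range
contains $\cX_u$. For $j\ge0$,
\[
B^j(I-\Pi)=\frac1{2\pi i}\oint_{|z|=\rho}z^j(z-B)^{-1}\dd z,\qquad
B^{-1}\Pi=-\frac1{2\pi i}\oint_{|z|=\rho}z^{-1}(z-B)^{-1}\dd z .
\]
Hence $\|B^j(I-\Pi)\|\le C\rho^j$ and $\|B^{-1}\Pi\|\le C$.

Let $\chi\in\cX$ and $\zeta\in\ker\Pi$. Since $b\rho\le1/2$, we have
$\|B^j\chi\|\,\|B^j\zeta\|\le C2^{-j}\|\chi\|\,\|\zeta\|$. So
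$V(B^j\chi,B^j\zeta)\to0$, and \eqref{stein_k} gives
\begin{equation}\label{fast}
|V(\chi,\zeta)|
=\Bigl|\sum_{j\ge0}\int_0^{T_1}x^\top(t,B^j\chi)W(t)x(t,B^j\zeta)\,\dd t\Bigr|
\le Cw'\|\chi\|\,\|\zeta\| .
\end{equation}
The norm of $V$ does not enter this estimate.

\emph{Step 2: matching the other modes.} By \eqref{Kadj},
$\Var K(t,\cdot)\le1+2ahb$ for $t\in[0,T_1]$. So \eqref{cauchy} and \eqref{quad}
give
\begin{equation}\label{traj}
\sup_{0\le t\le T_1}\bigl|(Kf_\chi^N)(t)-x(t,\chi)\bigr|\le\frac CN\|\chi\|,
\qquad\chi\in\cX .
\end{equation}
Put $B_N\chi=(Kf_\chi^N)_{T_1}$, which lies in $\cX$ because $T_1\ge2h$. Then
$\|B_N-B\|\le C/N$. Hence the real operator $\Theta=B^{-1}\Pi B_N$ on the range of
$\Pi$ satisfies $\|\Theta-I\|\le C/N$. Assume that $N$ is large enough for this
bound to be at most $1/2$.

For real $\ph\in\cX_u$, put
\[
\chi=\Theta^{-1}\ph,\qquad\zeta=B_N\chi-B\ph=(B_N-B)\chi+B(\chi-\ph).
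\]
Then $\|\chi-\ph\|\le C\|\ph\|/N$ and $\|\zeta\|\le C\|\ph\|/N$. Moreover,
$\Pi\zeta=B\Theta\chi-B\ph=0$.

\emph{Step 3: the value of the form.} Let $y=Kf_\chi^N$ and $x=x(\cdot,\ph)$. By
\eqref{traj} and Step~2, $|y-x|\le C\|\ph\|/N$ on $[0,T_1]$. Subtracting
\eqref{stein_k} from \eqref{repr} gives
\[
U[f_\chi^N,f_\chi^N]-V(\ph,\ph)
=\int_0^{T_1}\bigl(y^\top Wy-x^\top Wx\bigr)\dd t+V(2B\ph+\zeta,\zeta).
\]
Since $\zeta\in\ker\Pi$, estimates \eqref{fast} and \eqref{coercive} yield
\[
U[f_\chi^N,f_\chi^N]\le\Bigl(-\frac w{3a}+\frac{Cw'}N\Bigr)\|\ph\|^2 .
\]
For a suitable $C_0$ and all $N\ge C_0w'/w$, the requirement of Step~2 holds and
the bracket is negative. The map $\ph\mapsto f^N_\chi$ is linear, so $\cK_N$ has at
least $\kappa$ negative eigenvalues. By Theorem~\ref{thm_inertia} it has no more.
\end{proof}

\begin{corollary}\label{cor}
System \eqref{sys} is exponentially stable if and only if it has a delay Lyapunov
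matrix associated with $W$ such that $\cK_N\ge0$ for all $N$. In that case every
$\cK_N$ is positive definite. Under the respective bounds on $m$ and $W$, it
suffices to test one $N$ that satisfies \eqref{Nexplicit} or $N\ge C_0w'/w$.
\end{corollary}

\begin{proof}
\emph{Necessity.} A stable system satisfies the Lyapunov condition, so $U$ exists.
By \eqref{repr} and \eqref{signs}, $U[f,f]=\int_\R(Kf)^\top W\,Kf\,\dd t$ for real
$f$. This is positive for $f\ne0$, since $Kf$ is then nonzero and
right-continuous.

\emph{Sufficiency.} Theorems~\ref{thm_inertia} and~\ref{thm_uniform} give
$\kappa=0$, and Lemma~\ref{lem_sign} excludes multipliers on the unit circle.
\end{proof}

\begin{remark}
Let the coefficients of \eqref{sys_const} and the weight be constant, and let
$U_0$ be a Lyapunov matrix in the sense of \cite{Kh}. Then $U_0(\tau-s)$ satisfies
\eqref{pde} and \eqref{ode}, and we may take $T=h$. In this case $\cK_N$ is the
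block Toeplitz matrix of \cite{Eg,GEM}, up to the order of the blocks, and $\kappa$
is the number of characteristic roots in the open right half-plane. So this matrix
counts the unstable roots. For fixed $n$, $h$ and $W$, one value of $N$ serves a
whole bounded family of systems.
\end{remark}

\section{Conclusion}
For every linear periodic retarded system with bounded delay, the delay Lyapunov
matrices correspond bijectively to the solutions of the discrete Lyapunov equation
for the monodromy operator. This yields the exact solvability conditions, the
dimension of the solution set, and a count of the unstable multipliers from
finitely many values of any solution. Two limitations remain. The constant $C_0$
can be computed from the proof, but it is far too large for numerical use, and we
do not know its optimal size. Also, neutral systems and unbounded delays are not
covered, since their monodromy operators need not have a compact power.

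\end{document}
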